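\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\N}{\mathbb N}
\renewcommand{\L}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Groupoids and inverse semigroups]
{Groupoid crossed products and inverse semigroups without $r$-discreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After stabilization, the crossed product by any second countable locally
compact groupoid with a Haar system has the same separable representations
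as a crossed product by a discrete inverse semigroup of Borel $G$-sets.
This extends a theorem of Quigg and Sieben beyond $r$-discrete groupoids.
\end{abstract}

\maketitle

\section{Introduction}

Crossed products by $r$-discrete groupoids can be built from algebraic data.
Quigg and Sieben \cite[Theorem 7.2]{qs} proved that when a Hausdorff
$r$-discrete groupoid $G$ acts on an upper semicontinuous $C^*$-bundle $\A$,
the algebra $\A\times_\alpha G$ is the crossed product of the section algebra
of $\A$ by any sufficiently large inverse semigroup of open $G$-sets. The scalar
case is due to Paterson \cite{pat}. The theorem has since been extended to
non-Hausdorff groupoids \cite{exe}, Fell bundles \cite{be}, representations
on Hilbert modules \cite{bhm} and twisted Banach algebras \cite{bkm}.
Neshveyev \cite{nes} has determined exactly which inverse semigroups of open
$G$-sets may be used in the scalar case.

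All these results need $G$ to be $r$-discrete, since otherwise there are too
few open $G$-sets. Buss and Meyer \cite[Theorem 5.5]{bm} allow other
groupoids, graded by an inverse semigroup of open subsets. Their coefficient
algebra is the algebra of an open subgroupoid, which is all of $G$ when the
fibers of $G$ are connected. Nonopen $G$-sets occur in Renault's first proof of
the disintegration theorem \cite{ren80}. They also occur in \cite{bos} and
\cite{as}, where continuous or smooth representations on bundles are compared
with representations of the group of bisections.

Here we remove the hypothesis of $r$-discreteness. The Borel $G$-sets that
preserve the Haar system form an inverse semigroup $S$, which acts on the
algebra $B$ of bounded Borel sections of $\A$. We give $S$ no topology, and
form $B\times_\beta S$ exactly as in \cite{qs}. Call $G$ diffuse if its isotropy
groups are null for the Haar system. Our main result, Theorem~\ref{main}, says
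that for diffuse $G$ the algebras $B\times_\beta S$ and $\A\times_\alpha G$ have
the same representations on separable Hilbert spaces. No continuity or
measurability is assumed of a representation of $S$. Every groupoid becomes
diffuse on multiplication by a pair groupoid, so after tensoring with the
compact operators the result applies to all $G$. It is deduced from a theorem
on continuous covariant representations, which also covers $r$-discrete
groupoids and unimodular groups.

Several of our tools have precedents. The product decomposition in
Section~\ref{diffuse} is a Borel version of that of Feldman, Hahn and Moore
\cite{fhm}, and uses the lacunary section argument of Kechris \cite{kec92} and
Ramsay \cite{ram}. Automatic continuity is known for full groups of ergodic
countable equivalence relations \cite{kt} and for the automorphism group of a
standard probability space \cite{bbm}. Our proof of it uses a binary tree in the
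manner of Kechris and Rosendal \cite{kr}, a Polish group like the orbit full
groups of \cite{cl}, and the decomposition of de Leeuw and Glicksberg
\cite{dlg}. That separability can force countable additivity goes back to
Feldman and Fell \cite{ff}.

Unlike \cite{qs}, we assume second countability and use the disintegration
theorem. We do not assume that $G$ is Hausdorff, and we do not treat Fell
bundles. Sections 2--4 fix the definitions, and Sections 5 and 6 pass between
representations of $G$ and continuous representations of $S$. Section 7 shows
that a diffuse groupoid has enough $G$-sets, and Section 8 proves automatic
continuity. The main theorem is in Section 9. Section 10 applies it to arbitrary
groupoids and recovers the second countable case of the theorem of Quigg and
Sieben.

\section{Preliminaries}

We use the following facts from \cite[15.2, 18.7, 18.18, 12.13]{kec}. An injective
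Borel map between standard Borel spaces has Borel image and Borel inverse. A
Borel subset of a product has a Borel uniformization if its sections have
positive measure for a Borel family of probability measures, or if they are
$\sigma$-compact. There is a Borel function choosing a point from each
nonempty closed subset of a Polish space.

Let $C$ be the compact group $(\mathbb Z/2)^{\N}$, with Haar probability
measure $\gamma$. Let $e_m\in C$ be the element whose only nonzero digit is the
$m$th. Mauldin's parametrization theorem, with $C$ in place of the unit
interval, reads as follows.

\begin{lem}[{\cite[Theorem 2.3]{mau}}]\label{mauldin}
Let $p\colon Z\to Y$ be a Borel map of standard Borel spaces, and let
$(\sigma_y)$ be a Borel family of atomless probability measures on the fibers
$p^{-1}(y)$. There is a Borel bijection $Z\to Y\times C$ carrying
$(p^{-1}(y),\sigma_y)$ onto $(\{y\}\times C,\gamma)$ for every $y\in Y$.
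\end{lem}

Hilbert spaces are separable unless we say otherwise, and integrals of
operators are weak integrals. For a spectral measure $P$ we write
$P(\phi)=\int\phi\,dP$ and $\mu_\xi=(P(\cdot)\xi,\xi)$. Parameter spaces
$(T,dt)$ are $\sigma$-finite standard measure spaces, and $|T_0|$ is the measure
of $T_0\subset T$.

\section{Groupoid actions}

From now on $G$ is a second countable locally compact groupoid with a Haar
system $\{\lambda^u\}$ of full support, in the sense of \cite{mw}. Thus the unit
space $X=G^0$ is Hausdorff and every point of $G$ has a compact Hausdorff
neighborhood. The fibers $G^u=r^{-1}(u)$ and $G_u=d^{-1}(u)$ are Hausdorff, and
$G$ is a standard Borel space. Let $\lambda_u$ be the image of $\lambda^u$ under
inversion. A set is \emph{precompact} if it lies in a compact set.

Fix an action $\alpha$ of $G$ on an upper semicontinuous $C^*$-bundle $\A$ over
$X$, with $\Gamma_0(\A)$ separable. Let $\Gamma_c(r^*\A)$ be the span of the
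compactly supported continuous sections over Hausdorff open subsets of $G$, with
\[
(fg)(x)=\int f(y)\alpha_y(g(y^{-1}x))\,d\lambda^{r(x)}(y),\qquad
f^*(x)=\alpha_x(f(x^{-1}))^*.
\]
Write $|f|$ for the function $x\mapsto\norm{f(x)}$, and put
$\norm f_I=\sup_u\max\{\lambda^u(|f|),\lambda_u(|f|)\}$. The crossed product
$\A\times_\alpha G$ is the completion with respect to the $I$-norm contractive
representations. By the disintegration theorem this agrees with the definition
in \cite{ren87} and \cite{qs}.

If $p\colon Z\to X$ is Borel, a section of $p^*\A$ is \emph{simple} if it is a
finite sum of sections $1_W(a\circ p)$ with $W$ Borel and $a\in\Gamma_0(\A)$. It
is \emph{Borel} if it is a pointwise limit of simple sections. By separability,
simple sections $f_n\to f$ can be chosen with $|f_n|\le2|f|$. Let $B$ be the
$C^*$-algebra of bounded Borel sections of $\A$, and let $\D$ be the
$^*$-algebra of bounded Borel sections of $r^*\A$ of finite $I$-norm. We let $B$
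act on $\D$ by $(bf)(x)=b(r(x))f(x)$, and similarly for bounded Borel functions
on $X$.

Say that $f_n\to f$ \emph{with domination} if the convergence is pointwise and
$\sup_n|f_n|$ is bounded and of finite $I$-norm. Products preserve this
convergence in each variable. Every element of $\D$ is such a limit of simple
sections with precompact support. So, by the monotone class theorem, $\D$ is the
smallest space containing $\Gamma_c(r^*\A)$ and closed under these limits.

\begin{defn}
A linear map $\Pi\colon\D\to\L(H)$ is \emph{dominated} if there is a spectral
measure $P$ on $X$ such that, for all $f\in\D$ and $\xi,\eta\in H$,
\begin{equation}\label{schur}
|(\Pi(f)\xi,\eta)|^2\le\int\lambda^u(|f|)\,d\mu_\eta(u)\int\lambda_u(|f|)\,d\mu_\xi(u).
\end{equation}
\end{defn}

A dominated map is $I$-norm contractive and turns convergence with domination
into weak convergence. Hence it is determined by its restriction to
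$\Gamma_c(r^*\A)$, and its range lies in the weak closure of
$\Pi(\Gamma_c(r^*\A))$.

\begin{prop}\label{extend}
A nondegenerate representation $\Pi$ of $\A\times_\alpha G$ extends uniquely from
$\Gamma_c(r^*\A)$ to a dominated representation of $\D$. There are a nondegenerate
representation $\pi$ of $B$ and a spectral measure $P$ satisfying \eqref{schur},
such that $\pi(b)\Pi(f)=\Pi(bf)$ and $P(E)\Pi(f)=\Pi(1_Ef)$.
\end{prop}

\begin{proof}
By the disintegration theorem (\cite{ren87}, \cite[Theorem 7.12]{mw}) we may
take $H=\int^\oplus H_u\,d\mu(u)$, with $\mu$ quasi-invariant, and
\[
(\Pi(f)\xi,\eta)=\iint\bigl(\pi_u(f(x))L_x\xi(d(x)),\eta(u)\bigr)
\Delta(x)^{-1/2}\,d\lambda^u(x)\,d\mu(u).
\]
Here $(\pi_u)$ is a Borel field of representations of the fibers of $\A$, the
$L_x$ are unitaries, and $\Delta$ is the derivative of $\int\lambda^u\,d\mu$ with
respect to $\int\lambda_u\,d\mu$. Let $P(E)$ be multiplication by $1_E$, and let
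$\pi=\int^\oplus\pi_u\,d\mu$. The formula makes sense for $f\in\D$, and the
Cauchy--Schwarz inequality gives \eqref{schur}. Multiplicativity and preservation
of adjoints extend to $\D$ by taking limits with domination, one variable at a
time. The remaining assertions follow from the formula.
\end{proof}

\begin{lem}\label{fubini}
Let $\Pi$ be dominated, and let $(t,x)\mapsto k_t(x)\in A_{r(x)}$ be a Borel
section over $T\times G$ with each $k_t\in\D$. If $F=\int|k_t|\,dt$ is bounded and
of finite $I$-norm, then $\int\Pi(k_t)\,dt=\Pi(\int k_t\,dt)$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $(\int|(\Pi(k_t)\xi,\eta)|\,dt)^2$ is at most
the right side of \eqref{schur} with $F$ in place of $|f|$. So both sides of the
assertion pass to pointwise limits $k^n\to k$ with $|k^n|\le2|k|$. It therefore
suffices to treat $k=1_Z(a\circ r)$ with $Z\subset T_0\times K$, where
$|T_0|<\infty$ and $K$ is precompact. Both sides are countably additive in $Z$,
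and they agree on rectangles.
\end{proof}

\begin{lem}\label{uniform}
Let $f$ be a compactly supported continuous section over a Hausdorff open set
$W$. There is a precompact Borel set $L$ such that for every $\eps>0$ some open
$V\supset X$ satisfies
\[
\norm{\alpha_y(f(y^{-1}x))-f(x)}\le\eps1_L(x)\qquad\text{for }y\in V,\ x\in G^{r(y)}.
\]
\end{lem}

\begin{proof}
Let $L$ be a compact neighborhood in $W$ of the support $K$ of $f$. If no $V$
works, the inequality fails along a net $(y_i,x_i)$ with $y_i\to u\in X$. For each
$i$, either $x_i$ or $y_i^{-1}x_i$ lies in $K$. After passing to a subnet, one of
these converges to some $x\in K\cap G^u$, and then so does the other. Both are
eventually in $L$, and the left side tends to $0$ by upper semicontinuity of the
norm. This is a contradiction.
\end{proof}

\section{Inverse semigroup actions}

A \emph{$G$-set} is a subset of $G$ on which $r$ and $d$ are injective. The Borel
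$G$-sets form an inverse semigroup with $s^*=s^{-1}$, whose idempotents are the
Borel subsets of $X$. We write $us$ and $su$ for the elements of $s$ with range $u$
and domain $u$. If $r(x)\in d(s)$, we write $sx$ for the product of $sr(x)$ and $x$.

\begin{defn}
A Borel $G$-set $s$ is \emph{invariant} if $\lambda_u(sF)=\lambda_u(F)$ for all
$u\in X$ and all Borel $F\subset G_u\cap r^{-1}(d(s))$. The inverse semigroup of
invariant $G$-sets is denoted by $S(G)$.
\end{defn}

A \emph{Borel family} is a family $(s_t)_{t\in T}$ of invariant $G$-sets such that
$\{(t,x):x\in s_t\}$ is Borel. Its \emph{range and domain laws} are the measures
\[
m^u(W)=|\{t:u\in r(s_t\cap W)\}|,\qquad m_u(W)=|\{t:u\in d(s_t\cap W)\}|.
\]
The family is \emph{substochastic} if $m^u(G)\le1$ and $m_u(G)\le1$ for all $u$. It
is a \emph{Haar family} if $m^u=\lambda^u$ and $m_u=\lambda_u$ for all $u$.

\begin{defn}
An inverse subsemigroup $S$ of $S(G)$ is \emph{full} if it contains all Borel
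subsets of $X$, contains $s\cup t$ whenever $s,t\in S$ have disjoint ranges and
disjoint domains, and contains the members of some Haar family.
\end{defn}

For example, $S(G)$ is full if $G$ is a unimodular group, since the singletons
form a Haar family. It is also full if $G$ is $r$-discrete with counting measures,
since any countable partition of $G$ into Borel $G$-sets is a Haar family.

Let $S$ be full. For Borel $E\subset X$ put $B_E=1_EB$. The formula
\[
\beta_s(b)(r(x))=\alpha_x(b(d(x)))\qquad(x\in s)
\]
defines isomorphisms $\beta_s\colon B_{d(s)}\to B_{r(s)}$, which form an action of
$S$ on $B$ in the sense of \cite{sie,qs}. A \emph{covariant representation}
consists of a nondegenerate representation $\pi$ of $B$ and a $^*$-homomorphism
$U\colon S\to\L(H)$ such that $U_EH=\pi(B_E)H$ for idempotents $E$ and
$U_s\pi(b)U_s^*=\pi(\beta_s(b))$ for $b\in B_{d(s)}$. The crossed product
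$B\times_\beta S$ is generated by elements $[b,s]$ with $b\in B_{r(s)}$. Its
nondegenerate representations correspond bijectively to the covariant
representations, through $[b,s]\mapsto\pi(b)U_s$ \cite[Section 4]{qs}.

Write $P(E)=U_E$. Then $P(E)\pi(b)=\pi(1_Eb)$, so $P$ is finitely additive and $U$
is additive on the unions in the definition of fullness.

\begin{defn}\label{cts}
A covariant representation is \emph{normal} if $P$ is countably additive. It is
\emph{continuous} if it is normal and for all $\xi\in H$ and $\eps>0$ there is an
open $V\supset X$ such that
\begin{equation}\label{C}
\norm{U_s\xi-P(r(s))\xi}\le\eps\qquad\text{for all }s\in S\text{ with }s\subset V.
\end{equation}
\end{defn}

For groups this is strong continuity. For $r$-discrete groupoids \eqref{C} always
holds, with $V=X$.

For $s\in S$ and $f\in\D$ define $f_s\in B_{r(s)}$ and $sf\in\D$ by
\[
f_s(u)=f(us),\qquad (sf)(x)=\alpha_y(f(y^{-1}x))\quad\text{where }y=r(x)s,
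\]
with value $0$ where these are undefined. Invariance of $s$ gives
$\norm{sf}_I\le\norm f_I$. For $b\in B_{d(s)}$ we have
\begin{equation}\label{alg}
s(tf)=(st)f,\qquad s(bf)=\beta_s(b)(sf),\qquad g^*(sf)=(s^*g)^*f.
\end{equation}
The first two identities are immediate. For the third, write
\[
(g^*f)(x)=\int\alpha_{z^{-1}}\bigl(g(z)^*f(zx)\bigr)\,d\lambda_{r(x)}(z),
\]
replace $f$ by $sf$, and use the measure preserving substitution $z\mapsto sz$.
If $(s_t)$ is a Haar family, then $\int f_{s_t}(s_tg)\,dt=fg$ pointwise. Thus
Lemma~\ref{fubini} gives, for every dominated $\Pi$,
\begin{equation}\label{conv}
\int\Pi\bigl(f_{s_t}(s_tg)\bigr)\,dt=\Pi(fg).
\end{equation}

\section{From groupoids to inverse semigroups}

\begin{thm}\label{GS}
Let $S$ be full, and let $\Pi$ be a nondegenerate representation of
$\A\times_\alpha G$, extended to $\D$. There is a unique covariant representation
$(\pi,U)$ of $(B,S,\beta)$ such that
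\begin{equation}\label{pair}
\pi(b)\Pi(f)=\Pi(bf)\quad\text{and}\quad U_s\Pi(f)=\Pi(sf)
\end{equation}
for $b\in B$, $s\in S$ and $f\in\D$. It is continuous.
\end{thm}

\begin{proof}
Uniqueness follows from nondegeneracy. Take $\pi$ and $P$ from
Proposition~\ref{extend}. By \eqref{alg},
$\Pi(sg)^*\Pi(sf)=\Pi(g)^*P(d(s))\Pi(f)$. Hence \eqref{pair} defines a partial
isometry $U_s$. The identities \eqref{alg} show that $U$ is a $^*$-homomorphism and
that $U_s\pi(b)=\pi(\beta_s(b))U_s$. Also $U_E=P(E)$. So $(\pi,U)$ is a normal
covariant representation.

Let $f$, $L$, $\eps$ and $V$ be as in Lemma~\ref{uniform}. For $s\subset V$,
\[
\norm{(U_s-P(r(s)))\Pi(f)}\le\norm{sf-1_{r(s)}f}_I\le\eps\norm{1_L}_I.
\]
The vectors $\Pi(f)\xi$ span a dense subspace and $\norm{U_s-P(r(s))}\le2$, so
$(\pi,U)$ is continuous.
\end{proof}

\section{From inverse semigroups to groupoids}

In this section $S$ is full and $(\pi,U)$ is continuous. We shall integrate $U$
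over a Haar family. The main point is that the integral depends only on the laws
of the family.

Given $\xi$ and $\eps$, we always take $V$ as in \eqref{C} and a countable Borel
partition $\{W_j\}$ of $G$ with $W_j^{-1}W_j\subset V$. Such a partition exists
because $G$ is Lindel\"of. If $s,s'\in S$ and $E$ is a Borel subset of
$\bigcup_jr(s\cap W_j)\cap r(s'\cap W_j)$, then $k=s^*Es'$ lies in $V$. Since
$U_{Es}$ is isometric on $P(r(k))H$,
\begin{equation}\label{match}
\norm{P(E)(U_{s'}-U_s)\xi}=\norm{U_k\xi-P(r(k))\xi}.
\end{equation}

\begin{lem}\label{meas}
For every Borel family $(s_t)$ in $S$, the map $t\mapsto U_{s_t}\xi$ is Borel.
\end{lem}

\begin{proof}
Fix $\eta\in H$ and $\eps>0$. Put $v(s)=(1_{r(s\cap W_j)})_j$, an element of the
separable space $L^1(X\times\N)$ formed with $\mu_\eta$ and counting measure.
Apply \eqref{match} with the largest possible $E$. The sets $r(s)\setminus E$ and
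$r(s')\setminus E$ have $\mu_\eta$-measure at most $\norm{v(s)-v(s')}_1$, so
\[
|(U_s\xi-U_{s'}\xi,\eta)|\le\eps\norm\eta+2\norm\xi\,\norm{v(s)-v(s')}_1^{1/2}.
\]
As $t\mapsto v(s_t)$ is Borel and $\eps$ is arbitrary, $(U_{s_t}\xi,\eta)$ is a
uniform limit of countably valued Borel functions of $t$.
\end{proof}

\begin{lem}\label{energy}
If $(k_t)$ is a substochastic family in $S$ with every $k_t\subset V$, then
\[
\int\norm{U_{k_t}\xi-P(r(k_t))\xi}^2\,dt\le8\eps^2.
\]
\end{lem}

\begin{proof}
Put $\zeta_t=U_{k_t}\xi-P(r(k_t))\xi$. By monotone convergence we may assume
$|T|<\infty$. After adding copies of the empty $G$-set, we may assume $|T|=4N$ with
$N$ an integer. Choose $t_1,\dots,t_N$ independently with distribution $dt/4N$.
Delete from $k_{t_i}$ every arrow whose range is in $r(k_{t_l})$ or whose domain is
in $d(k_{t_l})$ for some $l\ne i$, and call the remainder $k_i'$. The union of the
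$k_i'$ belongs to $S$ and lies in $V$. So \eqref{C} gives
\[
\sum_i\norm{P(r(k_i'))\zeta_{t_i}}^2\le\eps^2.
\]
Given $t_i$, a fixed arrow of $k_{t_i}$ is deleted with probability at most
$2(N-1)/4N<1/2$. The measure $\mu_{\zeta_{t_i}}$ is concentrated on $r(k_{t_i})$.
Taking expectations, we obtain
$N\cdot\frac12\cdot\frac1{4N}\int\norm{\zeta_t}^2dt\le\eps^2$.
\end{proof}

\begin{lem}\label{law}
If substochastic families $(s_t)_{t\in T}$ and $(s'_{t'})_{t'\in T'}$ in $S$ have
the same range laws $m^u$, then $\int U_{s_t}\,dt=\int U_{s'_{t'}}\,dt'$.
\end{lem}

\begin{proof}
Fix $\xi,\eta,\eps$. The complex measure $(P(\cdot)U_s\xi,\eta)$ is concentrated on
$r(s)$, is absolutely continuous with respect to $\mu_\eta$, and has variation at
most $\mu_\xi(d(s))^{1/2}\mu_\eta(r(s))^{1/2}$. This bound is integrable along
either family, which justifies the uses of Fubini's theorem below.

For $(t,t',h)\in T\times T'\times(0,\infty)$, let $E=E(t,t',h)$ be the set of $u$
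such that, for some $j$,
\[
u\in r(s_t\cap W_j)\cap r(s'_{t'}\cap W_j)\quad\text{and}\quad0<h\,m^u(W_j)<1.
\]
Fix $t$ and $u\in r(s_t\cap W_j)$. The set of $(t',h)$ with $u\in E$ has measure $1$
if $m^u(W_j)>0$, and is empty otherwise. For each $u$ the second case occurs only
for a null set of $t$. Therefore
\[
\int(U_{s_t}\xi,\eta)\,dt=\iiint(P(E)U_{s_t}\xi,\eta)\,dt\,dt'\,dh,
\]
and symmetrically for the other family.

The same count shows that $\iiint\mu_\eta(E)\le\norm\eta^2$. It also shows that the
family $k=s_t^*Es'_{t'}$ is substochastic: the set of parameters with $v\in r(k)$
has measure at most $|\{t:v\in d(s_t)\}|\le1$, and likewise for $d(k)$. By
\eqref{match}, Lemma~\ref{energy} and the Cauchy--Schwarz inequality,
\[
\Bigl|\iiint\bigl(P(E)(U_{s'_{t'}}-U_{s_t})\xi,\eta\bigr)\,dt\,dt'\,dh\Bigr|
\le\sqrt8\,\eps\norm\eta.
\]
Since $\eps$ is arbitrary, the two integrals agree.
\end{proof}

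\begin{thm}\label{SG}
Let $(\pi,U)$ be continuous and let $(s_t)$ be a Haar family in $S$. Then
\begin{equation}\label{int}
\Pi(f)=\int\pi(f_{s_t})U_{s_t}\,dt
\end{equation}
defines a nondegenerate dominated representation of $\D$. It satisfies
\eqref{pair} and does not depend on the Haar family.
\end{thm}

\begin{proof}
Put $\rho_s(f)=\pi(f_s)U_s$. Covariance gives
\begin{equation}\label{rho}
\rho_s(f)^*=\rho_{s^*}(f^*),\qquad U_s\rho_{s'}(f)=\rho_{ss'}(sf).
\end{equation}
We can write $\rho_s(f)=P(\phi^{1/2})\pi(b)U_sP(\phi'^{1/2})$, where
$\phi(u)=\norm{f(us)}$, $\phi'(u)=\norm{f(su)}$ and $\norm b\le1$. Hence
\[
|(\rho_s(f)\xi,\eta)|^2\le\int_{r(s)}\norm{f(us)}\,d\mu_\eta(u)
\int_{d(s)}\norm{f(su)}\,d\mu_\xi(u).
\]
For $f=1_W(a\circ r)$ we have $\rho_s(f)=\pi(a)U_{s\cap W}$. Thus the integrand in
\eqref{int} is weakly Borel, for simple $f$ by Lemma~\ref{meas} and then for all
$f$ by the last estimate. Integrating that estimate gives \eqref{schur}.

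The same reasoning applies to any Borel family in $S$ whose laws are bounded by
$\lambda^u$ and $\lambda_u$. We claim that $\int\rho_{s_t}(f)\,dt$ then depends only
on the laws. It is enough to check this for $f=1_W(a\circ r)$ with $W$ precompact.
In that case $(s_t\cap W)$ is substochastic after a rescaling of $dt$, and
Lemma~\ref{law} applies.

In particular, $\Pi$ is independent of the Haar family. Since $(s_t^*)$ is also a
Haar family, \eqref{rho} gives $\Pi(f)^*=\Pi(f^*)$. Now let $s\in S$. By left
invariance of $\lambda^u$ and invariance of $s$, the laws of $(ss_t)$ are the
restrictions of $\lambda^u$ and $\lambda_u$ to $r^{-1}(r(s))$. These are also the
laws of $(r(s)s_t)$. So
\[
U_s\Pi(f)=\int\rho_{ss_t}(sf)\,dt=\int\rho_{r(s)s_t}(sf)\,dt=\Pi(sf).
\]
The other half of \eqref{pair} is clear. By \eqref{pair} and \eqref{conv},
\[
\Pi(f)\Pi(g)=\int\Pi\bigl(f_{s_t}(s_tg)\bigr)\,dt=\Pi(fg).
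\]

It remains to prove nondegeneracy. Fix $\xi$ and $\eps$, and a compact $K\subset X$
with $\mu_\xi(X\setminus K)\le\eps^2$. Cover $K$ by finitely many Hausdorff open sets
$O_n$ with $O_n^{-1}O_n\subset V$. Choose $\phi_n\in C_c(O_n)^+$ such that
$\sum_n\lambda_u(\phi_n)$ equals $1$ on $K$ and is at most $1$ on $X$. This is
achieved by dividing suitable bump functions by a continuous function of $d(x)$. Put
\[
\psi(x)=\sum_n\int\frac{\phi_n(y)\phi_n(yx)}{\lambda^{r(y)}(\phi_n)}\,d\lambda_{r(x)}(y).
\]
The denominator is positive wherever $\phi_n(y)>0$. The function $\psi$ vanishes
off $V$, satisfies $\psi(x^{-1})=\psi(x)$, and has
$\lambda^u(\psi)=\sum_n\lambda_u(\phi_n)$. Let $\psi'=\min(\psi,R)$ and
$w(u)=\lambda^u(\psi')$, with $R$ so large that $\norm{P(w)\xi-\xi}\le2\eps$.

The family $k_{t,h}=s_t\cap\{\psi'>h\}$, for $h>0$, is substochastic and lies in
$V$. For $b\in B$ we have
\[
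\Pi(\psi'\,(b\circ r))=\pi(b)\iint U_{k_{t,h}}\,dt\,dh,\qquad
\iint P(r(k_{t,h}))\,dt\,dh=P(w).
\]
Lemma~\ref{energy} and the Cauchy--Schwarz inequality now give
\[
\norm{\Pi(\psi'\,(b\circ r))\xi-\pi(b)\xi}\le(\sqrt8+2)\eps\norm b.
\]
Thus $\Pi(\D)H$ spans a dense subspace of $\pi(B)H=H$.
\end{proof}

\section{Diffuse groupoids}\label{diffuse}

\begin{defn}
The groupoid $G$ is \emph{diffuse} if $\lambda_u(G_u^u)=0$ for every $u\in X$. A
Borel set $E\subset X$ is \emph{null} if $\lambda_u(r^{-1}(E))=0$ for every $u\in X$.
\end{defn}

By right invariance, $G$ is diffuse exactly when all points of $X$ are null.
Examples are the Lie groupoids with orbits of positive dimension, such as holonomy
groupoids of foliations, and the transformation groupoids with no open stabilizers.

\begin{prop}\label{product}
Let $G$ be diffuse. There are a standard Borel groupoid $G'$ with unit space $Y$, a
Borel right invariant system of $\sigma$-finite measures $\omega_y$ on the fibers
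$G'_y$, and a Borel groupoid isomorphism $G\cong C\times G'\times C$ under which
\[
\lambda_{(y,c)}=\gamma\times\omega_y\times\delta_c\qquad\text{for all }(y,c)\in Y\times C.
\]
Here $(c,x,c')$ has range $(r(x),c)$ and domain $(d(x),c')$.
\end{prop}

\begin{proof}
Fix a countable base for $G$, and a sequence of symmetric sets whose interiors
cover $G$, each a finite union of compact Hausdorff sets. Given $u\in X$, take $K$
from this sequence with $u$ in its interior $K^\circ$. Cover the compact set
$K^2\cap G_u^u$ by finitely many basic open sets $W_i$ that meet $G_u^u$ and satisfy
$W_i^{-1}W_i\subset K$. The image of $K^2\setminus\bigcup W_i$ under $(r,d)$ is compact
and misses $(u,u)$. So there is a basic neighborhood $O\subset K^\circ$ of $u$ in $X$
such that every arrow of $K^2$ with range and domain in $O$ lies in some $W_i$. Put
\[
N=\{v\in O:G_v^v\cap W_i\ne\emptyset\text{ for all }i\}.
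\]
This set is $\sigma$-compact and contains $u$.

For $v,w\in N$ write $v\sim w$ if $K\cap G^v_w\ne\emptyset$. This relation is closed,
reflexive and symmetric. It is also transitive: if $x\in K^2\cap G^v_w$, then $x$ lies
in some $W_i$, and $z^{-1}x\in K\cap G^v_w$ for any $z\in W_i\cap G_v^v$. Write $N$ as a
union of a sequence of compact sets. From each class choose, in a Borel way, a point
of its first nonempty intersection with these sets. We obtain a Borel selector
$p_N\colon N\to N$, and by uniformization a Borel choice of arrows
$g_N(v)\in K\cap G^v_{p_N(v)}$. For each $v\in X$, the map $x\mapsto p_N(r(x))$ is
locally constant on $G_v\cap r^{-1}(N)$, because $N\subset K^\circ$. Hence each orbit
contains only countably many classes.

Only countably many pairs $(N,K)$ arise; list them as $(N_n,K_n)$. The \emph{cells}
$p_{N_n}^{-1}(v)\setminus\bigcup_{l<n}N_l$ partition $X$, and each orbit contains
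countably many of them. Let $Y$ be the Borel set of pairs $y=(n,v)$ whose cell is not
null, and write $\bar y=v$. On such a cell put $p=y$ and $g=g_{N_n}$. The union $X'$ of
the remaining cells is null. For $v\in X'$, choose in a Borel way $x\in G^v$ with
$d(x)\notin X'$, and put $p(v)=p(d(x))$ and $g(v)=xg(d(x))$. Now $p\colon X\to Y$ and
$g\colon X\to G$ are Borel, and $g(v)$ is an arrow from $\overline{p(v)}$ to $v$.

Fix $y=(n,\bar y)\in Y$. The map $(v,h)\mapsto g(v)h$ identifies
$p^{-1}(y)\times G_{\bar y}^{\bar y}$ with $G_{\bar y}\cap r^{-1}(p^{-1}(y))$. On this set
$\lambda_{\bar y}$ is nonzero and invariant under right translation of $h$. It is finite
on $p^{-1}(y)\times(K_n^\circ\cap G_{\bar y}^{\bar y})$, which lies in $K_n^2$ apart from a
null set. By uniqueness of Haar measure, it is the product of a probability measure
$\sigma_y$ and a right Haar measure. The family $(\sigma_y)$ is Borel, since it is
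obtained by normalizing on the set just named. Each $\sigma_y$ is atomless because $G$
is diffuse. By Lemma~\ref{mauldin} we may identify $X$ with $Y\times C$, so that $p$ is
the projection and $\sigma_y=\gamma$.

Let $G'=\{(y,x,y'):y,y'\in Y,\ x\in G^{\bar y}_{\bar y'}\}$. Send an arrow $x$ from $(y',c')$
to $(y,c)$ to
\[
\bigl(c,(y,g(r(x))^{-1}x\,g(d(x)),y'),c'\bigr).
\]
This is a Borel isomorphism. Each fiber $G_v$ is a countable disjoint union of right
translates of the sets $G_{\bar y}\cap r^{-1}(p^{-1}(y))$. So $\lambda_v$ has the asserted
product form, and $\omega$ inherits right invariance from $\lambda$.
\end{proof}

We use this identification from now on, and let $\omega^y$ be the image of $\omega_y$ under
inversion. A Borel injection of a subset of $X=Y\times C$ into $X$ that preserves the
$Y$-coordinate, say $(y,a)\mapsto(y,a')$, determines the \emph{vertical} $G$-set consisting
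of the arrows $(a',y,a)$. It is invariant if the injection preserves $\gamma$ on each fiber.
For $c\in C$, let $\theta_c\in S(G)$ be the vertical $G$-set of $(y,a)\mapsto(y,a+c)$.

\begin{thm}\label{isfull}
If $G$ is diffuse, then $S(G)$ is full.
\end{thm}

\begin{proof}
We must find a Haar family. Choose a Borel function $\phi>0$ on $G$ with
$\lambda^u(\phi)\le1$ for all $u$. Then $\phi'(x)=\int\phi(0,x,c)\,d\gamma(c)$ is positive
on $G'$ and satisfies $\omega^y(\phi')\le1$. Using the level sets of
$\min\{\phi'(x),\phi'(x^{-1})\}$ and finite partitions of $C$, we can partition $G'\times C$
into countably many Borel sets $Z$ with
\[
(\omega^y\times\gamma)(Z)\le1\quad\text{and}\quad(\omega_y\times\gamma)(Z)\le1
\qquad\text{for all }y.
\]

Fix such a $Z$. Enlarge its fibers over $Y$ to probability spaces by adjoining intervals,
and apply Lemma~\ref{mauldin}. We get Borel maps $a,b\colon Z\to C$ with the following
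property. The maps $(x,j)\mapsto(r(x),a(x,j))$ and $(x,j)\mapsto(d(x),b(x,j))$ are injective,
and they carry $\omega^y\times\gamma$ and $\omega_y\times\gamma$, respectively, to the
restriction of $\gamma$ to their images in $\{y\}\times C$. Hence
\[
s_Z=\{(a(x,j),x,b(x,j)):(x,j)\in Z\}
\]
is a Borel $G$-set.

To see that it is invariant, fix $v=(y,c)$. Left translation by $s_Z$ acts on $G_v$ by
\[
(b(x,j),z,c)\mapsto(a(x,j),xz,c).
\]
Parametrize both points by $(z,z',j)\in G'_y\times G'_y\times C$, where $z'=xz$. On the domain
side, $\lambda_v$ is $d\omega_{r(z)}(x)\,d\gamma(j)\,d\omega_y(z)$. On the range side, it is
$d\omega^{r(z')}(x)\,d\gamma(j)\,d\omega_y(z')$. By invariance of $\omega$, both equal
$\omega_y\times\omega_y\times\gamma$ in the coordinates $(z,z',j)$.

Finally consider the family $\theta_ts_Z\theta_{t'}$, for $(t,t')\in C\times C$. Its arrow with
range $(y,c)$ is $(c,x,b(x,j)+t')$, where $r(x)=y$ and $a(x,j)=c+t$. As $t$ varies, $(x,j)$ is
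distributed according to $\omega^y\times\gamma$ restricted to $Z$. As $t'$ varies, the last
coordinate is uniformly distributed. Summing over $Z$, we obtain the range law
$\delta_c\times\omega^y\times\gamma=\lambda^{(y,c)}$. The domain law is computed in the same way.
\end{proof}

\section{Automatic continuity}

In this section $G$ is diffuse, $S=S(G)$, and $(\pi,U)$ is an arbitrary covariant
representation on a separable Hilbert space $H\ne0$. We show that it is continuous.

\begin{lem}\label{normal}
The projection $P(E)$ is zero for every null set $E$, and $(\pi,U)$ is normal.
\end{lem}

\begin{proof}
Choose a Borel injection $\iota\colon C\times C\to C$ with $\gamma$-null image. If $E$ is null
and $c\in C$, the map $(y,a)\mapsto(y,\iota(a,c))$ on $E$ gives a vertical $G$-set with null
domain and null range. Any such $G$-set is invariant. The ranges are disjoint for distinct $c$,
so there are uncountably many orthogonal projections equivalent to $P(E)$. Hence $P(E)=0$.

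Now let $E$ be the disjoint union of Borel sets $E_n$, and put $Q=P(E)-\sum_nP(E_n)$. After
removing a null set, we may assume that the nonempty fibers of each $E_n$ over $Y$ have positive
measure. Lemma~\ref{mauldin}, applied to the normalized fiber measures, gives new coordinates
$E_n=Y_n\times C$. For $a\colon\N\to\N$, let $R_a$ be the image under $U$ of the vertical $G$-set
that changes the $a(n)$th new digit on $E_n$, for all $n$. Let $F_a\subset E$ be the set where that
digit is $1$, and put $J_a=P(E)-2P(F_a)$.

These operators commute with $Q$ and restrict to self-adjoint unitaries on $QH$. Moreover
$R_aJ_a=-J_aR_a$. If $a(n)\ne b(n)$ for all large $n$, then $R_b$ and $J_a$ commute on $QH$,
because $QP(E_n)=0$ for every $n$. There is an uncountable set of functions any two of which
eventually differ in this way. The strong topology on the unit ball of $\L(QH)$ is second
countable. So for some $a$ in this set, $R_a|_{QH}$ is a strong limit of operators $R_b|_{QH}$ with
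$b\ne a$. Then $R_a$ both commutes and anticommutes with $J_a$ on $QH$, and $Q=0$.
\end{proof}

Choose a finite measure $\mu$ on $X$ with the same null sets as $P$, and put
$\nu=\int\lambda_u\,d\mu(u)$. Define a representation $\kappa$ of $S$ on $L^2(G,\nu)$ by
$(\kappa(s)\zeta)(x)=\zeta(s^*x)$, with value $0$ if $r(x)\notin r(s)$.

If $\nu(r^{-1}(E))=0$, then $P(E)=0$. Indeed, the set $E'=\{u:\lambda_u(r^{-1}(E))>0\}$ is a union
of orbits and has $\mu(E')=0$, while $E\setminus E'$ is null. Thus $\mu$ is absolutely continuous
with respect to the image under $r$ of a finite measure equivalent to $\nu$. It follows that
\begin{gather}
\kappa(s)=\kappa(s')\ \text{ implies }\ U_s=U_{s'},\label{ae}\\
\kappa(E_j)\to0\text{ strongly}\ \text{ implies }\ P(E_j)\to0\text{ strongly}.\label{ac}
\end{gather}

Let $\Lambda$ be the group of unitaries in $\kappa(S)$, with the strong topology. By \eqref{ae},
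$U$ defines a unitary representation of $\Lambda$. We use the same letter for an element of
$\Lambda$ and for a $G$-set representing it. Since $\kappa(\theta_c)$ is translation in a factor
$L^2(C)$, we have $\theta_c\to1$ in $\Lambda$ as $c\to0$.

\begin{lem}
The group $\Lambda$ is Polish.
\end{lem}

\begin{proof}
We show that it is closed in the unitary group. Let $\kappa(h_n)\in\Lambda$ converge to a unitary.
These operators come from the $\nu$-preserving transformations $\Phi_n(x)=h_nx$. Such operators
form a closed subgroup of the unitary group, so the limit comes from an invertible
$\nu$-preserving transformation $\Phi$. Apply the convergence to the indicators of a countable base
of precompact open sets. After passing to a subsequence, $\Phi_n^{\pm1}(x)\to\Phi^{\pm1}(x)$ for
almost every $x$. In particular $d(\Phi(x))=d(x)$ almost everywhere. Put
\[
h=\{z\in G:h_nd(z)\to z\text{ and }r(z)h_n\to z\}.
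\]
This is a Borel set, and it is a $G$-set because the fibers of $r$ and $d$ are Hausdorff. For
almost every $x$, the arrow $z=\Phi(x)x^{-1}$ lies in $h$, since
\[
h_nd(z)=\Phi_n(x)x^{-1}\quad\text{and}\quad r(z)h_n=\Phi(x)\bigl(\Phi_n^{-1}\Phi(x)\bigr)^{-1}.
\]
Thus $\Phi(x)=hx$ almost everywhere. By uniqueness of disintegration, left translation by $h$
preserves $\lambda_u$ for $\mu$-almost every $u$. The set $X'$ of such $u$ is Borel, and by right
invariance it is a union of orbits. Hence $X'h\in S$, and $\kappa(X'h)$ is the given limit.
\end{proof}

For a binary word $w$ of length $m$, let $X_w\subset Y\times C$ be the set where the first $m$ digits
are $w$. Let $\Lambda_m$ be the closed subgroup of $\Lambda$ consisting of the elements that commute
with $\theta_{e_1},\dots,\theta_{e_m}$ and with all these $\kappa(X_w)$. Then
$\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$.

Call a sequence $(s_j)$ in $S$ \emph{small} if $\kappa(s_j)-\kappa(r(s_j))\to0$ strongly. A sequence in
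$\Lambda$ is small exactly when it tends to $1$. Smallness is preserved by taking Borel subsets,
taking inverses, conjugating by a fixed $\theta_c$, and multiplying on the right by $\theta_{c_j}$ with
$c_j\to0$.

\begin{lem}\label{small}
Suppose that $k\mapsto U_k\xi$ is continuous at $1$ on $\Lambda_m$ for some $m$. Then
$U_{s_j}\xi-P(r(s_j))\xi\to0$ for every small sequence $(s_j)$.
\end{lem}

\begin{proof}
Split each $s_j$ into $4^{m+1}$ pieces. We may then assume that $r(s_j)\subset X_w$ and
$d(s_j)\subset X_{w'}$ for fixed words $w,w'$ of length $m$, and that the $(m+j)$th digit is constant
on each of $r(s_j)$ and $d(s_j)$.

If $w\ne w'$, then $\kappa(r(s_j))=(\kappa(r(s_j))-\kappa(s_j))\kappa(X_w)\to0$. Similarly
$\kappa(d(s_j))\to0$, and \eqref{ac} gives the result.

Suppose $w=w'$. Let $t_j$ be $s_j$ or $s_j\theta_{e_{m+j}}$, chosen so that its range and domain have
different $(m+j)$th digits. Let $k_j$ be the union of the $G$-sets $\theta_ct_j\theta_c$ and
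$\theta_ct_j^*\theta_c$, for $c$ in the span of $e_1,\dots,e_m$, together with all units outside their
ranges. Then $k_j\in\Lambda_m$ and $k_j\to1$. One of $k_j$ and $k_j\theta_{e_{m+j}}$ contains $s_j$; call
it $k_j'$. It lies in $\Lambda_m$ and tends to $1$, so
\[
U_{s_j}\xi-P(r(s_j))\xi=P(r(s_j))(U_{k_j'}\xi-\xi)\to0.\qedhere
\]
\end{proof}

Let $H_c$ be the set of $\xi$ for which $k\mapsto U_k\xi$ is continuous on $\Lambda$. Both $H_c$ and
$H_c^\perp$ are closed $\Lambda$-invariant subspaces.

\begin{lem}\label{hull}
Let $\eta\in H_c^\perp$, and let $\NN$ be a neighborhood of $1$ in $\Lambda_m$. Then $0$ belongs to the
closed convex hull $K_\NN$ of $\{U_k\eta:k\in\NN\}$.
\end{lem}

\begin{proof}
The intersection of all the $K_\NN$ is a nonempty weakly compact convex subset of $H_c^\perp$. Let
$\zeta$ be its element of least norm, and let $\delta>0$. By weak compactness, for some $\NN$ every
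element of $K_\NN$ has squared norm at least $\norm\zeta^2-\delta$. Choose $\NN'$ with
$\NN'\NN'\subset\NN$. For $k\in\NN'$, both $\zeta$ and $U_k\zeta$ lie in $K_\NN$, so the parallelogram
law gives $\norm{U_k\zeta-\zeta}^2\le4\delta$. By Lemma~\ref{small}, $\zeta\in H_c$. Hence $\zeta=0$.
\end{proof}

\begin{lem}\label{branch}
Let $\eta\in H_c^\perp$ be a unit vector, let $n\ge0$, and let $\NN$ be a neighborhood of $1$ in
$\Lambda$. There are $m>n$ and $k_0,k_1\in\Lambda_n\cap\NN$ such that, with $\theta=\theta_{e_m}$,
\[
\norm{(U_\theta-1)U_{k_0}\eta}<\tfrac12\quad\text{and}\quad\norm{(U_\theta-1)U_{k_1}\eta}>1.
\]
\end{lem}

\begin{proof}
We may assume that $\NN$ is given by finitely many inequalities
$\norm{\kappa(k)\zeta_i-\zeta_i}<\delta$. Increasing $n$, we may assume that $\theta_c\in\NN$ whenever
the first $n$ digits of $c$ vanish. There are uncountably many such $c$, so two of the vectors
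$U_{\theta_c}\eta$ are less than $1/2$ apart. Taking the difference of their indices, we find $c\ne0$,
with first nonzero digit in a position $m>n$, such that $\norm{U_{\theta_c}\eta-\eta}<1/2$.

Let $F_i\subset X$ be the set where the $m$th digit is $i$. For $k\in\Lambda_m$ put
$k^\sharp=F_0\cup F_1kF_1$. Then $k^\sharp\in\Lambda_{m-1}$ and
$\kappa(k^\sharp)-1=\kappa(F_1)(\kappa(k)-1)$, so $k^\sharp\in\NN$ whenever $k\in\NN$. The involution
$k_0=(\theta_{c+e_m})^\sharp$ satisfies $k_0\theta k_0=\theta_c$. This gives the first inequality.

Put $\eta_i=P(F_i)\eta$. For $k\in\Lambda_m$ we have $U_{k^\sharp}\eta=\eta_0+U_k\eta_1$, and $U_\theta$
exchanges $P(F_0)H$ and $P(F_1)H$. Therefore
\[
\norm{(U_\theta-1)U_{k^\sharp}\eta}^2=2-4\re(U_k\eta,U_\theta\eta_0).
\]
By Lemma~\ref{hull}, some $k\in\Lambda_m\cap\NN$ has $\re(U_k\eta,U_\theta\eta_0)<1/4$. Take
$k_1=k^\sharp$.
\end{proof}

\begin{thm}\label{auto}
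If $G$ is diffuse, every covariant representation of $(B,S(G),\beta)$ on a separable Hilbert space is
continuous.
\end{thm}

\begin{proof}
Suppose that $H_c^\perp$ contains a unit vector $\xi$. Fix a complete metric $\varrho$ on $\Lambda$. We
define $h_w\in\Lambda$ and integers $n_w$ for all finite binary words $w$, starting with $h_\emptyset=1$
and $n_\emptyset=0$. Given $h_w$ and $n_w$, apply Lemma~\ref{branch} with
\[
\eta=U_{h_w}\xi,\qquad n=n_w,\qquad\NN=\{k:\varrho(kh_w,h_w)<2^{-|w|}\}.
\]
Put $h_{wi}=k_ih_w$ and $n_{wi}=m$ for $i=0,1$.

Along each infinite word $a$, the $h_w$ converge to some $h_a\in\Lambda$. If $a$ begins with $wi$ and
$m=n_{wi}$, then $h_a\in\Lambda_mh_{wi}$, because the groups $\Lambda_l$ are closed and decreasing. Since
$\Lambda_m$ commutes with $\theta=\theta_{e_m}$,
\[
\norm{(U_\theta-1)U_{h_a}\xi}=\norm{(U_\theta-1)U_{h_{wi}}\xi}.
\]
This number is less than $1/2$ if $i=0$ and greater than $1$ if $i=1$. Hence
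$\norm{U_{h_a}\xi-U_{h_b}\xi}>1/4$ whenever $a\ne b$, contradicting separability. So $H_c=H$.

Lemma~\ref{uniform}, applied to the trivial bundle, shows that $\kappa$ satisfies \eqref{C}. As
$L^2(G,\nu)$ is separable, there are open sets $V_j\supset X$ such that every sequence with
$s_j\subset V_j$ is small. If \eqref{C} failed for some $\xi\in H$ and $\eps>0$, we could choose
$s_j\subset V_j$ violating it, contrary to Lemma~\ref{small}. Normality was proved in
Lemma~\ref{normal}.
\end{proof}

\section{The isomorphism}

For full $S$, form the direct sum of the continuous covariant representations of $(B,S,\beta)$, one
from each unitary equivalence class. Let $M$ be the von Neumann algebra generated by $B\times_\beta S$
on this possibly nonseparable space. Integrals in $M$ are computed in each summand.

\begin{thm}\label{main}
Let $\alpha$ be an action of a second countable locally compact groupoid $G$, with a Haar system, on an
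upper semicontinuous $C^*$-bundle $\A$ with separable section algebra. Let $S\subset S(G)$ be full, and
let $\beta$ be its action on the algebra $B$ of bounded Borel sections of $\A$.
\begin{enumerate}
\item On each separable Hilbert space, formulas \eqref{pair} and \eqref{int} give mutually inverse
bijections between the nondegenerate representations of $\A\times_\alpha G$ and the continuous covariant
representations of $(B,S,\beta)$. Corresponding representations have the same intertwiners.
\item For any Haar family $(s_t)$ in $S$, the map
\[
f\mapsto\int[f_{s_t},s_t]\,dt
\]
extends to an isomorphism of $\A\times_\alpha G$ onto a weakly dense $C^*$-subalgebra of $M$, and to an
isomorphism of $(\A\times_\alpha G)^{**}$ onto $M$.
\item If $G$ is diffuse, one may take $S=S(G)$ and omit the word ``continuous''. Thus $B\times_\beta S(G)$
and $\A\times_\alpha G$ have the same nondegenerate representations on separable Hilbert spaces.
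\end{enumerate}
\end{thm}

\begin{proof}
Start with $\Pi$. Let $(\pi,U)$ be given by Theorem~\ref{GS}, and let $\Pi'$ be its integrated form
\eqref{int}. By \eqref{pair} and \eqref{conv}, $\Pi'(f)\Pi(g)=\Pi(fg)$, so $\Pi'=\Pi$.

Conversely, start with a continuous $(\pi,U)$, and let $\Pi$ be given by Theorem~\ref{SG}. Since $\Pi$ is
dominated, its restriction to $\Gamma_c(r^*\A)$ is nondegenerate and $I$-norm contractive, and $\Pi$ is
the extension of that restriction given by Proposition~\ref{extend}. As \eqref{pair} holds,
Theorem~\ref{GS} returns $(\pi,U)$.

An intertwiner of two representations of $\A\times_\alpha G$ intertwines their extensions to $\D$. By
\eqref{pair} it therefore intertwines the covariant representations. The converse follows from
\eqref{int}. This proves (1).

The algebra $\A\times_\alpha G$ is separable, so the direct sum of its nondegenerate separable
representations is quasi-equivalent to its universal representation. By (1), this sum has the same
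commutant as $M$. This proves (2). Part (3) combines Theorems~\ref{isfull} and~\ref{auto}.
\end{proof}

\begin{rem}
Fullness, diffuseness and separability of $H$ are all needed, already for the trivial bundle. For the
$ax+b$ group, $S(G)$ sees only the kernel of the modular function, so (1) fails without a Haar family.
For $G=\mathbb R$, discontinuous characters show that (3) fails without diffuseness.

If $G$ is diffuse, then $U_s\delta_x=\delta_{sx}$ defines a covariant representation on the nonseparable
space $\ell^2(G_u)$, with $P(\{u\})\ne0$. It does not come from $C^*(G)$, since \eqref{schur} forces $P$ to
vanish on null sets. The same representation shows that $B\times_\beta S(G)$ is nonseparable. So the two
$C^*$-algebras in (3) are not themselves isomorphic.
\end{rem}

\section{Application}

We first remove all hypotheses on the orbits. Given any $G$ as in Theorem~\ref{main}, let
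$\tilde G=C\times G\times C$ be its product with the pair groupoid of $C$, with Haar system
$\delta_c\times\lambda^u\times\gamma$. Let $\tilde\A$ be the pull-back of $\A$ to $X\times C$, and let
$\tilde B$ be its algebra of bounded Borel sections.

\begin{cor}\label{stable}
For every second countable locally compact groupoid $G$ with a Haar system, the algebras
\[
\tilde B\times_\beta S(\tilde G)\quad\text{and}\quad(\A\times_\alpha G)\otimes\mathcal K(L^2(C))
\]
have the same nondegenerate representations on separable Hilbert spaces, with the same intertwiners.
\end{cor}

\begin{proof}
The groupoid $\tilde G$ is diffuse because $\gamma$ is atomless. Its crossed product is the second algebra,
under the usual identification of $f\otimes k$ with the section $(c,x,c')\mapsto k(c,c')f(x)$. Apply
Theorem~\ref{main}(3).
\end{proof}

In particular, the strongly continuous separable unitary representations of a second countable locally
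compact group are described, up to equivalence, by the separable covariant representations of a discrete
inverse semigroup.

Finally we recover the isomorphism of \cite[Theorem 7.2]{qs}, in the second countable case and without the
Hausdorff assumption. Let $G$ be $r$-discrete, with counting measures. Let $S_0$ be an inverse semigroup of
open $G$-sets that is a base for the topology and has upward-directed idempotents.

A covariant representation $(\pi,U)$ of $(\Gamma_0(\A),S_0,\beta)$ extends uniquely to a normal one of
$(B,S(G),\beta)$. Indeed, $\pi$ extends to $B$ by decomposition over $X$. If $s$ is a disjoint union of Borel
sets $s_n\subset t_n\in S_0$, normality forces
\[
U_s=\sum_nP(r(s_n))U_{t_n}.
\]
This is independent of the choices, because $t\cap t'$ is a countable union of sets $w\in S_0$, and for these
$P(r(w))U_t=U_w=P(r(w))U_{t'}$. Multiplicativity and covariance pass from $S_0$ to the pieces by the monotone
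class theorem, and then to the sums.

Normal representations are continuous here, so Theorem~\ref{main}(1) applies. For $f$ supported in $t\in S_0$,
formula \eqref{int} reads $\Pi(f)=\pi(f_t)U_t$. By a partition of unity, the elements $[f_t,t]$ with $t$ in a
countable base span a dense subspace of $\Gamma_0(\A)\times_\beta S_0$, so this algebra is separable. Hence
$[f_t,t]\mapsto f$ extends to an isomorphism of $\Gamma_0(\A)\times_\beta S_0$ onto $\A\times_\alpha G$.

\end{document}
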